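\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcounter{ctr}\numberwithin{ctr}{section}
\theoremstyle{definition}
\newtheorem{defi}[ctr]{Definition}
\newtheorem{rmk}[ctr]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[ctr]{Theorem}
\newtheorem{prop}[ctr]{Proposition}
\newtheorem{lemma}[ctr]{Lemma}
\newtheorem{cor}[ctr]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A simply connected continuum with contractible suspension and non-trivial shape}
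\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that a simply connected compact metric space with contractible suspension need not be contractible, and need not even have the shape of a point.

We obtain $2^{\aleph_0}$ continua, of pairwise distinct non-trivial shapes, whose unreduced suspensions are contractible and whose homotopy groups and homotopy pro-groups all vanish. They are presented by Steinberg relations, with the $0$-sphere replaced by a compactum homeomorphic to its own smash square. As an application, we find $2^{\aleph_0}$ contractible Hilbert cube manifolds that are $n$-connected at infinity for every $n$ and become homeomorphic to $Q\times[0,1)$ after multiplication by a line. Finally, we prove that the dimensions of the polyhedra approximating our basic examples have the smallest possible order of growth.
\end{abstract}

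\tableofcontents

\section{Introduction}

Poincar\'e's homology sphere, with an open ball removed, is a finite polyhedron which is not contractible although its suspension is. Among polyhedra this can only be caused by the fundamental group: by the theorems of Hurewicz and Whitehead, a simply connected polyhedron with contractible suspension is contractible. Shape theory extends this principle to many compact metric spaces. If an acyclic continuum with trivial fundamental pro-group is finite-dimensional or movable, then it has the shape of a point (see \cite{MS}, Chapter II).

For general continua acyclicity is not enough. Kahn (\cite{Ka}) used the periodic maps of Moore spaces studied by Adams (\cite{Ad}) to build an infinite-dimensional continuum with trivial \v{C}ech cohomology and non-trivial shape. The same maps underlie the counterexamples of Taylor (\cite{Ta}) and of Draper and Keesling (\cite{DK}). However, these examples are detected by $K$-theory, so they survive any number of suspensions. They leave open the following question, in which acyclicity is imposed in a much stronger form.
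\begin{quote}
\emph{Let $X$ be a continuum whose fundamental group and fundamental pro-group are trivial. If the suspension of $X$ is contractible, must $X$ have the shape of a point?}
\end{quote}
We know of no answer in the literature. The difficulty is that a counterexample is invisible to every generalized cohomology theory, and indeed to every map into a loop space. The question is complementary to that of Bestvina and Edwards (\cite{vMR}, Problem D28), who asked for a non-contractible compactum with contractible suspension which does have trivial shape. In that direction, Karimov and Repov\v{s} (\cite{KR}) gave a $2$-dimensional example for the reduced suspension.

Here we prove, in Theorem \ref{main}, that the answer is negative. There are $2^{\aleph_0}$ distinct non-trivial shapes represented by continua whose unreduced suspension is contractible and whose homotopy groups and homotopy pro-groups vanish in all degrees. In Corollary \ref{manifolds} we translate this into a statement on manifolds modeled on the Hilbert cube $Q$: there are $2^{\aleph_0}$ contractible $Q$-manifolds $M$ with $M\times\R\cong Q\times[0,1)$ which are $n$-connected at infinity for every $n$. These are analogues of the open $3$-manifolds of McMillan (\cite{Mc}), but they carry no fundamental group at infinity. By Stallings' theorem (\cite{St}), there are no such exotic examples among contractible open PL manifolds of finite dimension at least five.

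The model for the construction is the acyclic $2$-complex associated with the presentation
\begin{equation}\label{presentation}
\bigl\langle\, x_{ij}\ \bigm|\ x_{ij}=[x_{il},x_{lj}]\,\bigr\rangle,\qquad \{i,j,l\}=\{1,2,3\}.
\end{equation}
Its suspension is contractible because commutators suspend trivially, and its fundamental group is non-trivial because elementary matrices satisfy the relations. We replace each circle $\Sigma S^0$ by $\Sigma W$, where $W$ is an infinitely connected compactum which shares with $S^0$ the property $W\cong W\wedge W$. Commutators then become Whitehead products, and both halves of the argument go through.

The closest earlier work is that of Langsetmo and Stanley (\cite{LS}). The idea of adding to an Adams map an unstable map that dies after one suspension is theirs: they used it to produce $K$-theory equivalences of finite complexes that are not $v_1$-periodic equivalences. The relation between periodic homology and periodic homotopy is studied further in \cite{He} and \cite{BHS}. The finite stages of our continua are cones on perturbed periodic maps of this general kind. What we add is a way of choosing infinitely many of them so that the attaching maps, and also the homotopies that remove the perturbations after one suspension, are strictly compatible. This is what makes the suspension of the limit contractible.

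In Section \ref{background} we fix notation and recall the facts we need on joins, on shape and on matrices over a ring spectrum.

Sections \ref{criterion section} and \ref{main section} contain the main argument. In the former we associate a continuum with contractible suspension to any map $B*B\to B$ out of a join, and we give a criterion for its shape to be non-trivial (Theorem \ref{criterion}). In the latter we deduce the main theorem and its application to $Q$-manifolds.

In Section \ref{adams section} we use the Adams map to construct the input that the criterion requires. The appendix shows that the growth of dimension in our towers cannot be improved.

\section{Background}\label{background}

A compactum is a non-empty compact metrizable space, and a continuum is a connected compactum. Polyhedra are compact. A map is essential if it is not freely homotopic to a constant map.

\subsection{Joins, suspensions and mapping cones}

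\begin{defi}
Given a compactum $P$, its cone is $CP=(P\times[0,1])/(P\times\{0\})$. We write $|x|\in[0,1]$ for the second coordinate of $x\in CP$, and $tx$ for the result of multiplying that coordinate by $t$. We identify $P$ with $\{x : |x|=1\}$. The unreduced suspension of $P$ is $SP=CP/P$, pointed by the class of $P$. The join of two compacta is
\[
P*P'=\{(x,y)\in CP\times CP' : \max(|x|,|y|)=1\}.
\]
\end{defi}

The map $t(x,y)\mapsto(tx,ty)$ is a homeomorphism $C(P*P')\to CP\times CP'$. It induces a pointed homeomorphism, natural in $P$ and $P'$:
\begin{equation}\label{join smash}
S(P*P')\cong SP\wedge SP'.
\end{equation}

The reduced suspension of a pointed compactum $A$ is denoted by $\Sigma A$, and its points by $s\wedge a$ with $s\in[0,1]$. Base points are denoted by $\pt$. Given pointed maps $f,g\colon\Sigma A\to Y$, we write $f+g$ for their concatenation in the suspension coordinate, and $f-g$ for the concatenation of $f$ with the reverse of $g$. These are specific maps, not just homotopy classes. The reduced mapping cone of a pointed map $f$ is denoted by $\Cone(f)$, so that $\Sigma\Cone(f)\cong\Cone(\Sigma f)$ naturally.

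\begin{lemma}\label{continuity}
Cones, joins, both suspensions, finite wedges, smash products and reduced mapping cones commute with inverse limits of sequences of compacta.
\end{lemma}
\begin{proof}
In each case the comparison map is a continuous map between compact Hausdorff spaces, so it suffices to see that it is bijective. Consider a sequence of maps $f_k\colon A_k\to A'_k$ with limit $f\colon A\to A'$. As a set, $\Cone(f_k)$ is the disjoint union of the base point, of $A'_k\setminus\pt$ and of $(A_k\setminus\pt)\times(0,1)$. A bonding map sends a point either to the base point or to a point of the corresponding piece, and in the third piece it preserves the second coordinate. Hence a thread other than the base point eventually stays in one of the last two pieces, and it comes from a unique point of $A'\setminus\pt$ or of $(A\setminus\pt)\times(0,1)$. The other cases are checked in the same way.
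\end{proof}

A pointed space is well-pointed if the inclusion of the base point is a cofibration. We will use the following standard facts, none of which requires a CW structure (see \cite{tD}, Chapters 4 and 5).

\begin{lemma}\label{standard}\leavevmode
\begin{enumerate}
\item For every compactum $P$, the space $SP$ is well-pointed. Finite wedges, smash products, reduced suspensions and reduced mapping cones of well-pointed compacta are well-pointed.
\item For well-pointed compacta, the quotient maps from the unreduced to the reduced suspension, and from the unreduced to the reduced mapping cone, are homotopy equivalences.
\item A pointed homotopy $H$ between maps $f,g\colon A\to A'$ induces a pointed homotopy equivalence $\Cone(f)\to\Cone(g)$, by running through $H$ on a collar of the cone. This map is natural in $(A,A',H)$.
\end{enumerate}
\end{lemma}

\subsection{Shape and the complement theorem}

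Our references for shape theory are \cite{Bo2} and \cite{MS}. For a CW complex $Z$, the set $[Y,Z]$ of free homotopy classes is a shape invariant of the compactum $Y$. Moreover, $Y$ has trivial shape, i.e.\ the shape of a point, if and only if it admits no essential map to a CW complex. If $Y$ is the limit of a sequence of compacta $Y_k$, then
\begin{equation}\label{homotopy continuity}
[Y,Z]\cong\colim_k\,[Y_k,Z].
\end{equation}
If $A\subset Y$ is a closed subset of trivial shape, then $Y$ and $Y/A$ have the same shape.

\begin{defi}
A continuum $Y\subset Q$ has property $UV^\infty$ if, for every $n\geq 0$, each open neighborhood $N$ of $Y$ contains an open neighborhood $N'$ such that every map $S^n\to N'$ is null-homotopic in $N$.
\end{defi}

This property does not depend on the embedding, and it is equivalent to the vanishing of all the homotopy pro-groups of $Y$. In particular, it holds for the limit of a sequence of compact ANRs whose connectivities tend to infinity.

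Recall that a closed set $Y\subset Q$ is a Z-set if the identity of $Q$ can be uniformly approximated by maps that miss $Y$. In this case, $N\setminus Y\to N$ is a homotopy equivalence for every open set $N\subset Q$. Every compactum embeds in $Q$ as a Z-set, and finite unions of Z-sets are Z-sets (see \cite{Ch2}). The following is Chapman's complement theorem (\cite{Ch1}).

\begin{thm}\label{chapman}
Two non-empty Z-sets $Y,Y'\subset Q$ have the same shape if and only if $Q\setminus Y$ and $Q\setminus Y'$ are homeomorphic.
\end{thm}

\subsection{Elementary matrices}\label{matrices}

Let $V$ be a spectrum, and let $E=\End(V)$ be its endomorphism ring spectrum. For a pointed polyhedron $A$, the group $E^0(A)$ is an associative ring, in general not commutative, and $\widetilde E^0(A)$ is an ideal in it. Given $a\in\widetilde E^0(A)$ and $b\in\widetilde E^0(A')$, their external product $a\times b\in\widetilde E^0(A\wedge A')$ pulls back to $\pr_1^*a\cdot\pr_2^*b$ along the injection $E^0(A\wedge A')\to E^0(A\times A')$.

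Let $G$ be the grouplike topological monoid of self-equivalences of a cofibrant and fibrant model of $V\vee V\vee V$, and let $Z_V$ be a CW model for its classifying space. The group of free homotopy classes of maps $A\to G$ is $\GL_3(E^0(A))$. Since $G\simeq\Omega Z_V$ as H-spaces, we get a natural isomorphism of groups
\begin{equation}\label{dictionary}
[\Sigma A,Z_V]_\pt\;\cong\;\ker\bigl(\GL_3(E^0(A))\to\GL_3(E^0(\pt))\bigr),
\end{equation}
where the left-hand side consists of pointed homotopy classes. Also, $\pi_n(Z_V)\cong(\pi_{n-1}E)^{9}$ for $n\geq2$.

For $i\neq j$, we denote by $e_{ij}(a)$ the matrix that differs from the identity only by the entry $a$ in position $(i,j)$. Over any associative ring, and for $\{i,j,l\}=\{1,2,3\}$, one has the Steinberg relation (see \cite{Mi}, \S5):
\begin{equation}\label{steinberg}
e_{il}(a)\,e_{lj}(b)\,e_{il}(a)^{-1}\,e_{lj}(b)^{-1}=e_{ij}(ab).
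\end{equation}

\section{A criterion for non-trivial shape}\label{criterion section}

This section reduces the problem to the construction of a single map between polyhedra, together with a single cohomology class.

\begin{defi}
A join magma is a compactum $B$ equipped with a continuous map $\mu\colon B*B\to B$, subject to no axioms. A morphism of join magmas $g\colon(B',\mu')\to(B,\mu)$ is a continuous map such that $g\circ\mu'=\mu\circ(g*g)$.
\end{defi}

By \eqref{join smash}, the suspension of $\mu$ can be viewed as a pointed map $S\mu\colon SB\wedge SB\to SB$.

\begin{defi}
Let $B$ be a join magma which is a polyhedron, and let $E=\End(V)$. A class $\epsilon\in\widetilde E^0(SB)$ is multiplicative if $(S\mu)^*\epsilon=\epsilon\times\epsilon$. It is non-nilpotent if its external power $\epsilon^{\times m}\in\widetilde E^0((SB)^{\wedge m})$ is non-zero for every $m\geq1$.
\end{defi}

\begin{thm}\label{criterion}
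To every join magma $B$ one can associate a sequence of pointed compacta
\[
X_0(B)\longleftarrow X_1(B)\longleftarrow X_2(B)\longleftarrow\cdots
\]
with limit $X(B)$, in a way that is functorial and commutes with inverse limits of sequences of join magmas, so that the following hold.
\begin{enumerate}
\item $X(B)$ is a path-connected continuum, all of its homotopy groups vanish, and its reduced and unreduced suspensions are contractible.
\item The reduced suspension of each bonding map is null-homotopic.
\item If $B$ is a polyhedron, then $X_k(B)$ is a $2^k$-connected ANR, homotopy equivalent to a finite complex of dimension at most $2^{k+1}(\dim B+1)+2$. If moreover $\widetilde H_*(B;\Z_{(p)})=0$ for a prime $p$, then $\widetilde H_*(X_k(B);\Z_{(p)})=0$.
\item Suppose that $B$ is a polyhedron and that $SB$ carries a non-nilpotent multiplicative class with values in $\End(V)$. Then there is a map $\psi\colon X_0(B)\to Z_V$ with the following property. If $B'$ is a polyhedral join magma and $g\colon B'\to B$ is a morphism that admits a continuous section, then the composite
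\[
X_k(B')\longrightarrow X_0(B)\xrightarrow{\ \psi\ }Z_V
\]
is essential for every $k$. In particular, $X(B)$ has non-trivial shape.
\end{enumerate}
\end{thm}

The section in the last statement is not required to be a morphism. The proof occupies the rest of this section.

The first ingredient is the generalized Whitehead product (\cite{Ar}). Since we are going to pass to an inverse limit, we need a strictly natural representative for it, and a strictly natural null-homotopy of its suspension.

\begin{lemma}\label{whitehead}
Let $A=SP$ and $A'=SP'$ for compacta $P$ and $P'$. There is a pointed map
\[
\kappa\colon\Sigma(A\wedge A')\longrightarrow\Sigma A\vee\Sigma A',
\]
natural in $P$ and $P'$, with the following properties.
\begin{enumerate}
\item $\Sigma\kappa$ admits a pointed null-homotopy which is natural in $P$ and $P'$.
\item The map $A\times A'\to A\wedge A'\to\Omega(\Sigma A\vee\Sigma A')$ obtained from the adjoint of $\kappa$ is pointed homotopic to the commutator $(a,b)\mapsto\lambda_a\lambda_b\lambda_a^{-1}\lambda_b^{-1}$, where $\lambda_a$ denotes the loop $s\mapsto s\wedge a$.
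\end{enumerate}
\end{lemma}
\begin{proof}
For a point $a\in SP$ represented by $x\in CP$, set
\[
\theta(a)=\min(1,\,2-2|x|),\qquad
\hat a=\begin{cases}2x&\text{if }|x|\leq 1/2,\\ \pt&\text{otherwise,}\end{cases}
\]
and similarly for points of $SP'$. These assignments are continuous and natural, and $a\mapsto\hat a$ is pointed homotopic to the identity. Furthermore, $\theta(\pt)=0$, and $\hat a=\pt$ whenever $\theta(a)<1$.

Let $u\mapsto(s(u),t(u))$ be the loop around the unit square that visits $(0,0)$, $(1,0)$, $(1,1)$ and $(0,1)$, in this order. Define
\begin{equation}\label{kappa}
\kappa(u\wedge a\wedge b)=\Bigl(\bigl(\theta(b)s(u)\bigr)\wedge\hat a,\ \bigl(\theta(a)t(u)\bigr)\wedge\hat b\Bigr)\in\Sigma A\times\Sigma A'.
\end{equation}
If $a=\pt$, then $\hat a=\pt$ and $\theta(a)=0$, so both coordinates are base points. The same holds if $b=\pt$ or if $u\in\{0,1\}$. Hence $\kappa$ is well defined on $\Sigma(A\wedge A')$.

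We claim that $\kappa$ takes values in the wedge. This is clear if $s(u)=0$ or $t(u)=0$. If $s(u)=1$, then either $\theta(b)=1$ and the first coordinate is the base point, or $\hat b=\pt$ and the second one is. The case $t(u)=1$ is symmetric.

To prove the first property, let $j$ be the inclusion of $\Sigma A\vee\Sigma A'$ into $\Sigma A\times\Sigma A'$. Multiplying both $s(u)$ and $t(u)$ in \eqref{kappa} by a parameter $\tau\in[0,1]$ gives a natural pointed null-homotopy of $j\circ\kappa$. Now view the two projections as maps from the product to the wedge, and set
\[
\rho=\Sigma\pr_1+\Sigma\pr_2\colon\Sigma(\Sigma A\times\Sigma A')\longrightarrow\Sigma(\Sigma A\vee\Sigma A').
\]
On each wedge summand, $\rho\circ\Sigma j$ is a reparametrization of the outer suspension coordinate, so it is naturally homotopic to the identity. We obtain natural pointed homotopies
\[
\Sigma\kappa\simeq\rho\circ\Sigma(j\circ\kappa)\simeq\pt.
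\]

To prove the second property, replace $\theta$ in \eqref{kappa} by $\theta_\tau=(1-\tau)\theta+\tau$. Since $\theta_\tau<1$ implies $\theta<1$, the formula still takes values in the wedge. It therefore defines a pointed homotopy of maps $A\times A'\to\Omega(\Sigma A\vee\Sigma A')$. At $\tau=1$ it sends $(a,b)$ to $\lambda_{\hat a}\lambda_{\hat b}\lambda_{\hat a}^{-1}\lambda_{\hat b}^{-1}$, and we conclude by deforming $\hat a$ to $a$ and $\hat b$ to $b$.
\end{proof}

We can now carry out the construction. Given a join magma $(B,\mu)$, define compacta $U_k$ and maps $\mu_k\colon U_{k+1}\to U_k$ by
\[
U_0=B,\qquad U_{k+1}=U_k*U_k,\qquad\mu_0=\mu,\qquad\mu_{k+1}=\mu_k*\mu_k.
\]
Set $W_k=SU_k$ and $w_k=S\mu_k\colon W_{k+1}\to W_k$. Let $h_k\colon W_{k+1}\to W_k\wedge W_k$ be the homeomorphism \eqref{join smash}, so that $W_k\cong(SB)^{\wedge2^k}$. By naturality we have
\begin{equation}\label{h natural}
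h_k\circ w_{k+1}=(w_k\wedge w_k)\circ h_{k+1}.
\end{equation}
Thus $W=\varprojlim W_k$ is homeomorphic to $W\wedge W$. By Lemma \ref{continuity} it is the unreduced suspension of the compactum $\varprojlim U_k$, so it is path-connected and well-pointed.

Let $F_k$ be the wedge of six copies of $\Sigma W_k$, indexed by the pairs $(i,j)$ of distinct elements of $\{1,2,3\}$, and denote the inclusions by $\iota_{ij}$. We define three maps
\[
v_k,\ q_k,\ r_k\colon F_{k+1}\longrightarrow F_k.
\]
The map $v_k$ is the wedge of six copies of $\Sigma w_k$. The restriction of $q_k$ to the summand $(i,j)$ is the composite
\[
\Sigma W_{k+1}\xrightarrow{\ \Sigma h_k\ }\Sigma(W_k\wedge W_k)\xrightarrow{\ \kappa\ }\Sigma W_k\vee\Sigma W_k\xrightarrow{\ (\iota_{il},\,\iota_{lj})\ }F_k,
\]
where $l$ is the remaining index. Finally, $r_k=v_k-q_k$, which is the counterpart of the six relators in \eqref{presentation}.

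Equation \eqref{h natural} and the naturality of $\kappa$ give $v_k\circ q_{k+1}=q_k\circ v_{k+1}$. Since $v_{k+1}$ preserves the suspension coordinate, it follows that
\begin{equation}\label{strict}
v_k\circ r_{k+1}=r_k\circ v_{k+1}.
\end{equation}

\begin{defi}
We set $X_k(B)=\Cone(r_k)$. The bonding map $X_{k+1}(B)\to X_k(B)$ is the one induced by \eqref{strict}, and $X(B)=\varprojlim X_k(B)$.
\end{defi}

This is functorial in $B$, and it commutes with inverse limits by Lemma \ref{continuity}. Let $F=\varprojlim(F_k,v_k)$, which is a wedge of six copies of $\Sigma W$. Deleting the first term of the sequence does not change the limit, so the families $(v_k)$ and $(r_k)$ induce self-maps of $F$. The first one is the identity, and we denote the second one by $r$. Lemma \ref{continuity} gives
\begin{equation}\label{X as cone}
X(B)\cong\Cone(r\colon F\to F).
\end{equation}

\begin{lemma}\label{contractible}
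Statements 1 and 2 of Theorem \ref{criterion} hold.
\end{lemma}
\begin{proof}
By Lemma \ref{whitehead} and \eqref{h natural}, the maps $\Sigma q_k$ admit pointed null-homotopies that commute strictly with the maps $\Sigma v_k$. Apply these to the second half of $\Sigma r_k$, and then remove the resulting constant half by a linear reparametrization. This yields pointed homotopies $H_{k,\tau}\colon\Sigma F_{k+1}\to\Sigma F_k$ from $\Sigma r_k$ to $\Sigma v_k$ such that
\[
\Sigma v_k\circ H_{k+1,\tau}=H_{k,\tau}\circ\Sigma v_{k+1}
\]
for all $k$ and $\tau$. In the limit we get a pointed homotopy from $\Sigma r$ to the identity of $\Sigma F$. By \eqref{X as cone} and Lemma \ref{standard}, we have
\[
\Sigma X(B)\cong\Cone(\Sigma r)\simeq\Cone(\id_{\Sigma F}),
\]
and the last space is contractible. Since $W$ is well-pointed, so are $F$ and $X(B)$. Hence the unreduced suspension $SX(B)$ is contractible too.

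As $W$ is path-connected and well-pointed, van Kampen's theorem shows that $\Sigma W$, $F$ and $X(B)$ are simply connected. The reduced singular homology of $X(B)$ vanishes, being a shift of that of $SX(B)$. By the Hurewicz theorem all the homotopy groups of $X(B)$ vanish, which proves the first statement.

Turning to the second one, the homotopies $H_k$ induce equivalences $\Sigma X_k(B)\to\Cone(\Sigma v_k)$ that commute with the bonding maps. The bonding map on the right-hand side factors as
\[
\Cone(\Sigma v_{k+1})\longrightarrow\Cone(\id_{\Sigma F_{k+1}})\longrightarrow\Cone(\Sigma v_k),
\]
and is therefore null-homotopic.
\end{proof}

\begin{lemma}\label{finite stages}
Statement 3 of Theorem \ref{criterion} holds.
\end{lemma}
\begin{proof}
The space $W_k$ is the smash product of $2^k$ copies of the connected polyhedron $SB$. Hence it is $(2^k-1)$-connected and has dimension $2^k(\dim B+1)$, and it is $\Z_{(p)}$-acyclic if $B$ is. The claims on connectivity, dimension and homology follow from the cofiber sequence $F_{k+1}\to F_k\to X_k(B)$ and cellular approximation. Finally, $X_k(B)$ is obtained by attaching a compact ANR to another one along a closed ANR subspace, so it is an ANR by the Borsuk--Whitehead adjunction theorem (\cite{Bo1}, Chapter V).
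\end{proof}

It remains to represent the relations by matrices.

\begin{lemma}\label{representation}
Statement 4 of Theorem \ref{criterion} holds.
\end{lemma}
\begin{proof}
Let $E=\End(V)$, and let $\epsilon\in\widetilde E^0(W_0)$ be the given class. Define $\epsilon_k\in\widetilde E^0(W_k)$ by
\[
\epsilon_0=\epsilon,\qquad\epsilon_{k+1}=h_k^*(\epsilon_k\times\epsilon_k).
\]
Then $\epsilon_k$ corresponds to $\epsilon^{\times2^k}$, so it is non-zero. We claim that
\begin{equation}\label{compatible classes}
w_k^*\epsilon_k=\epsilon_{k+1}
\end{equation}
for all $k$. For $k=0$ this says that $\epsilon$ is multiplicative. If it holds for $k$, then \eqref{h natural} gives
\[
w_{k+1}^*\epsilon_{k+1}=h_{k+1}^*(w_k^*\epsilon_k\times w_k^*\epsilon_k)=h_{k+1}^*(\epsilon_{k+1}\times\epsilon_{k+1})=\epsilon_{k+2}.
\]

Choose a pointed map $\phi\colon F_0\to Z_V$ such that $\phi\circ\iota_{ij}$ corresponds to $e_{ij}(\epsilon_0)$ under \eqref{dictionary}. By \eqref{compatible classes}, the map $\phi\circ v_0\circ\iota_{ij}$ corresponds to $e_{ij}(\epsilon_1)$.

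Next, consider the matrix over $E^0(W_0\wedge W_0)$ that corresponds to $\phi\circ(\iota_{il},\iota_{lj})\circ\kappa$. By the second part of Lemma \ref{whitehead}, its pullback to $W_0\times W_0$ is the commutator of $e_{il}(\pr_1^*\epsilon_0)$ and $e_{lj}(\pr_2^*\epsilon_0)$. By \eqref{steinberg}, this commutator equals $e_{ij}(\pr_1^*\epsilon_0\cdot\pr_2^*\epsilon_0)$. Since pulling back to the product is injective, the matrix in question is $e_{ij}(\epsilon_0\times\epsilon_0)$. Hence $\phi\circ q_0\circ\iota_{ij}$ also corresponds to $e_{ij}(\epsilon_1)$.

It follows that $\phi\circ r_0$ is null-homotopic on each summand of $F_1$. Therefore $\phi$ extends to a map $\psi\colon X_0(B)\to Z_V$.

Now let $g\colon B'\to B$ be as in the statement, and let $g_k\colon W'_k\to W_k$ be the induced map. The space $W_k$ depends functorially on the underlying space of $B$, so $g_k$ admits a pointed section. In particular $g_k^*\epsilon_k\neq0$. By \eqref{compatible classes}, the composite
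\[
\Sigma W'_k\xrightarrow{\ \iota_{12}\ }X_k(B')\longrightarrow X_0(B)\xrightarrow{\ \psi\ }Z_V
\]
corresponds to the non-identity matrix $e_{12}(g_k^*\epsilon_k)$. So it is not null-homotopic as a pointed map. It is not freely null-homotopic either, because the action of $\pi_1(Z_V)$ on pointed classes fixes the trivial one. Thus $X_k(B')\to Z_V$ is essential.

Taking $g=\id_B$ and using \eqref{homotopy continuity}, we see that $X(B)\to Z_V$ is essential.
\end{proof}

Lemmas \ref{contractible}, \ref{finite stages} and \ref{representation} together prove Theorem \ref{criterion}.

\section{The counterexamples}\label{main section}

To apply Theorem \ref{criterion} we need a non-nilpotent multiplicative class. This is supplied by the following result, which is proved in Section \ref{adams section}.

\begin{prop}\label{input}
Let $p$ be an odd prime and let $V_p$ be the mod $p$ Moore spectrum. There is a join magma $(B_p,\mu_p)$ such that $B_p$ is a connected polyhedron of dimension at most $8(p-1)$, its reduced integral homology groups are finite $p$-groups, and $SB_p$ carries a non-nilpotent multiplicative class with values in $\End(V_p)$.
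\end{prop}

The continuum $X(B_p)$ already answers the question in the introduction. Using several primes at once, we get the main result of this work.

\begin{thm}\label{main}
There is a family of path-connected continua $X_T$, indexed by the non-empty sets $T$ of odd primes, such that:
\begin{enumerate}
\item the unreduced and the reduced suspension of $X_T$ are contractible;
\item all the homotopy groups and all the homotopy pro-groups of $X_T$ vanish;
\item $X_T$ does not have the shape of a point, and in particular it is not contractible;
\item $X_T$ and $X_{T'}$ have different shapes if $T\neq T'$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $B_T=\prod_{p\in T}B_p$. We make it into a join magma by means of the map $B_T*B_T\to B_T$ whose components are $\mu_p\circ(\pr_p*\pr_p)$, so that all the projections onto subproducts are morphisms. Set $X_T=X(B_T)$. The first statement and the vanishing of the homotopy groups are given by Theorem \ref{criterion}.

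Write $T$ as the union of non-empty finite sets $T_0\subset T_1\subset\cdots$. Then $B_T=\varprojlim B_{T_m}$, and passing to the diagonal in a double limit gives
\[
X_T\cong\varprojlim_k X_k(B_{T_k}).
\]
The $k$-th term is a $2^k$-connected compact ANR, so the homotopy pro-groups of $X_T$ vanish.

Let $p$ be an odd prime, and write $Z_p$ for $Z_{V_p}$. The last two statements will follow if we show that $X_T$ admits an essential map to $Z_p$ exactly when $p\in T$.

Suppose that $p\in T$. For large $k$ we have $p\in T_k$, and the projection $B_{T_k}\to B_p$ is a morphism with a continuous section. By Theorem \ref{criterion}, the composite $X_k(B_{T_k})\to X_0(B_p)\to Z_p$ is essential for all such $k$. By \eqref{homotopy continuity}, so is the induced map $X_T\to Z_p$.

Suppose now that $p\notin T$. By the K\"unneth theorem $B_{T_k}$ is $\Z_{(p)}$-acyclic, so $X_k(B_{T_k})$ is simply connected and $\Z_{(p)}$-acyclic. Any map from it to $Z_p$ lifts to the universal cover of $Z_p$, whose homotopy groups are finite $p$-groups by Section \ref{matrices}. Obstruction theory shows that the lift is null-homotopic. By \eqref{homotopy continuity}, there is no essential map $X_T\to Z_p$.
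\end{proof}

\begin{rmk}
Since $\Sigma X_T$ is contractible, every pointed map from $X_T$ to a loop space is null-homotopic. The Whitehead theorems of shape theory recalled in the introduction show that $X_T$ is infinite-dimensional and not movable, and that the same must be true of any other counterexample.
\end{rmk}

We say that a locally compact space $M$ is infinitely connected at infinity if, for every $n\geq0$ and every compact set $K\subset M$, there is a compact set $K'\supset K$ such that each map $S^n\to M\setminus K'$ is null-homotopic in $M\setminus K$.

\begin{cor}\label{manifolds}
There are $2^{\aleph_0}$ pairwise non-homeomorphic contractible $Q$-manifolds $M$ which are infinitely connected at infinity and satisfy
\[
M\times\R\cong Q\times[0,1),\qquad M\not\cong Q\times[0,1).
\]
\end{cor}
\begin{proof}
Embed $X_T$ in $Q$ as a Z-set, and let $M_T=Q\setminus X_T$. For every open set $N\subset Q$, the inclusion $N\setminus X_T\to N$ is a homotopy equivalence. Taking $N=Q$ shows that $M_T$ is contractible. The complements of compact subsets of $M_T$ are the sets $N\setminus X_T$ with $N$ an open neighborhood of $X_T$. Hence property $UV^\infty$ for $X_T$ implies that $M_T$ is infinitely connected at infinity.

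The space $Q\times[0,1)$ is the complement of the contractible Z-set $Q\times\{1\}$ in the Hilbert cube $Q\times[0,1]$. By Theorems \ref{chapman} and \ref{main}, the manifolds $M_T$ are distinct from it and from one another.

Finally, $M_T\times(0,1)$ is the complement in $Q\times[0,1]$ of the Z-set
\[
Y=(X_T\times[0,1])\cup(Q\times\{0,1\}).
\]
Collapsing $Q\times\{0\}$ to a point, and then $Q\times\{1\}$ to another point, does not change the shape of $Y$. The resulting space is $SX_T$, which is contractible. So $Y$ has trivial shape, and Theorem \ref{chapman} gives $M_T\times(0,1)\cong Q\times[0,1)$.
\end{proof}

\section{A multiplicative class from the Adams map}\label{adams section}

We now prove Proposition \ref{input}. Fix an odd prime $p$, and set $d=2p-2$ and $E=\End(V_p)$. As a spectrum, $E$ is the smash product of $V_p$ with its dual. It is therefore finite, with cells in dimensions $-1$, $0$ and $1$, and its integral homology groups are finite $p$-groups.

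By a theorem of Adams (\cite{Ad}, Theorem 1.7), there is a map $\Sigma^dV_p\to V_p$ that induces an isomorphism in complex $K$-theory. As the $K$-theory of $V_p$ is non-zero, this defines an element $\alpha\in\pi_dE$ such that
\begin{equation}\label{non nilpotent}
\alpha^m\neq0\quad\text{for all }m\geq1.
\end{equation}

We first solve the problem stably. Let $n=4d$, and consider the maps of spectra
\[
\epsilon\colon\Sigma^nE\longrightarrow E,\qquad
\nu\colon\Sigma^nE\wedge\Sigma^nE\longrightarrow\Sigma^nE,
\]
defined as follows. The map $\epsilon$ is left multiplication by $\alpha^4$. The map $\nu$ is right multiplication by $\alpha^4$ on the first factor, followed by the product of $E$. In element notation, $\epsilon(a)=\alpha^4a$ and $\nu(a,b)=a\alpha^4b$. Since $d$ is even, moving the spheres $S^d$ past each other introduces no signs.

\begin{lemma}\label{stable}
We have $\epsilon\circ\nu=\epsilon\times\epsilon$ in the stable homotopy category, and $\epsilon^{\times m}\neq0$ for all $m\geq1$.
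\end{lemma}
\begin{proof}
By associativity of the product of $E$, both sides of the equation are given by $(a,b)\mapsto\alpha^4a\alpha^4b$. The restriction of $\epsilon^{\times m}$ along the $m$-th smash power of the unit $S^n\to\Sigma^nE$ is $\alpha^{4m}$, which is non-zero by \eqref{non nilpotent}.
\end{proof}

It remains to desuspend $\nu$. We use two standard consequences of the Freudenthal suspension theorem, valid for $c\geq2$:
\begin{itemize}
\item a finite spectrum with cells in dimensions between $c$ and $c'$, where $c'\leq2c-2$, is the suspension spectrum of a $(c-1)$-connected polyhedron of dimension at most $c'$;
\item every stable map from a polyhedron of dimension at most $2c-2$ to a $(c-1)$-connected polyhedron is induced by a pointed map.
\end{itemize}
Note that $d\geq4$ and $n\geq16$. The first fact provides an $(n-3)$-connected polyhedron $B_p$, of dimension at most $n=8(p-1)$, with $\Sigma^\infty B_p\simeq\Sigma^{n-1}E$. Its reduced homology groups are finite $p$-groups. Using \eqref{join smash}, we get equivalences
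\[
\Sigma^\infty SB_p\simeq\Sigma^nE,\qquad
\Sigma^\infty(B_p*B_p)\simeq\Sigma^{-1}(\Sigma^nE\wedge\Sigma^nE).
\]
Maps $B_p*B_p\to B_p$ lie just outside the stable range, so we desuspend one factor of $\alpha$ at a time.

\begin{lemma}\label{desuspension}
There is a pointed map $\mu_p\colon B_p*B_p\to B_p$ whose stable class is $\Sigma^{-1}\nu$.
\end{lemma}
\begin{proof}
For $4\leq j\leq8$, let $D_j=\Sigma^{jd-1}(E\wedge E)$. This spectrum has cells in dimensions between $jd-3$ and $jd+1$. By definition, $\Sigma^{-1}\nu$ factors as
\[
D_8\longrightarrow D_7\longrightarrow D_6\longrightarrow D_5\longrightarrow D_4\longrightarrow\Sigma^{n-1}E,
\]
where each of the first four maps is right multiplication by $\alpha$ on the first factor, and the last one is the product of $E$.

Let $C_8=B_p*B_p$, which has dimension at most $8d+1$ and suspension spectrum $D_8$. For $4\leq j\leq7$ we have $jd\geq d+9$, that is,
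\[
(j+1)d+1\leq2(jd-3)-2.
\]
Hence $D_j$ is the suspension spectrum of a $(jd-4)$-connected polyhedron $C_j$ of dimension at most $jd+1$. By the same inequality, the stable map $D_{j+1}\to D_j$ is induced by a pointed map $C_{j+1}\to C_j$. Finally, $n+1\leq2(n-2)-2$, so the last map is induced by a pointed map $C_4\to B_p$. We let $\mu_p$ be the composite of these five maps.
\end{proof}

The stable class of $S\mu_p\colon SB_p\wedge SB_p\to SB_p$ is then $\nu$. By Lemma \ref{stable}, the class $\epsilon\in\widetilde E^0(SB_p)$ is multiplicative and non-nilpotent. This proves Proposition \ref{input}, and with it Theorem \ref{main}.

\appendix
\section{Growth of dimension}

By Theorem \ref{criterion}, the continuum $X(B_p)$ is the limit of a sequence of simply connected finite homotopy types of dimension $O(2^k)$, in which every bonding map becomes null-homotopic after one suspension. In this appendix we check, by a standard stable range argument, that no such sequence can grow more slowly. This remains true if the bonding maps are only required to be stably null-homotopic.

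\begin{prop}
Let $Y_0\leftarrow Y_1\leftarrow\cdots$ be a sequence of simply connected finite complexes and pointed, stably null-homotopic maps. If
\[
\liminf_{k\to\infty}\,2^{-k}\dim Y_k=0,
\]
then $\varprojlim Y_k$ has trivial shape.
\end{prop}
\begin{proof}
Fix $m\geq0$. We claim that, for every $j\geq0$, the map $Y_{m+j}\to Y_m$ lifts up to homotopy to the $2^j$-connected cover $L_j$ of $Y_m$. For $j=0$ this holds because $Y_m$ is simply connected.

Suppose given a lift $Y_{m+j}\to L_j$. By the Freudenthal theorem, the map $L_j\to\Omega^\infty\Sigma^\infty L_j$ induces isomorphisms on homotopy groups in degrees at most $2^{j+1}$. Hence the Postnikov section $P_{2^{j+1}}L_j$ is an infinite loop space. Since $Y_{m+j+1}\to Y_{m+j}$ is stably null-homotopic, the composite
\[
Y_{m+j+1}\longrightarrow Y_{m+j}\longrightarrow L_j\longrightarrow P_{2^{j+1}}L_j
\]
is null-homotopic. So $Y_{m+j+1}\to L_j$ lifts to the homotopy fiber $L_{j+1}$ of the last map, which proves the claim.

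By assumption, there is some $j\geq0$ with $\dim Y_{m+j}\leq2^j$. Every map $Y_{m+j}\to L_j$ is then null-homotopic, and therefore so is $Y_{m+j}\to Y_m$. As $m$ was arbitrary, \eqref{homotopy continuity} shows that the limit has trivial shape.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{Ar} M.~Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. \textbf{12} (1962), 7--23.

\bibitem{BHS} S.~Barkan, G.~Heuts and Y.~Shi, \emph{On periodic homotopy and homology equivalences of spaces}, arXiv:2604.10867 (2026).

\bibitem{Bo1} K.~Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.

\bibitem{Bo2} K.~Borsuk, \emph{Theory of Shape}, PWN, Warsaw, 1975.

\bibitem{Ch1} T.~A.~Chapman, \emph{On some applications of infinite-dimensional manifolds to the theory of shape}, Fund. Math. \textbf{76} (1972), 181--193.

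\bibitem{Ch2} T.~A.~Chapman, \emph{Lectures on Hilbert Cube Manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{tD} T.~tom Dieck, \emph{Algebraic Topology}, European Mathematical Society, Z\"urich, 2008.

\bibitem{DK} J.~Draper and J.~Keesling, \emph{An example concerning the Whitehead theorem in shape theory}, Fund. Math. \textbf{92} (1976), 255--259.

\bibitem{He} G.~Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. \textbf{193} (2021), 223--301.

\bibitem{Ka} D.~S.~Kahn, \emph{An example in \v{C}ech cohomology}, Proc. Amer. Math. Soc. \textbf{16} (1965), 584.

\bibitem{KR} U.~H.~Karimov and D.~Repov\v{s}, \emph{On suspensions of noncontractible compacta of trivial shape}, Proc. Amer. Math. Soc. \textbf{127} (1999), 627--632.

\bibitem{LS} L.~Langsetmo and D.~Stanley, \emph{Nondurable $K$-theory equivalence and Bousfield localization}, $K$-Theory \textbf{24} (2001), 397--410.

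\bibitem{MS} S.~Marde\v{s}i\'c and J.~Segal, \emph{Shape Theory}, North-Holland, Amsterdam, 1982.

\bibitem{Mc} D.~R.~McMillan, Jr., \emph{Some contractible open $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{102} (1962), 373--382.

\bibitem{vMR} J.~van Mill and G.~M.~Reed (eds.), \emph{Open Problems in Topology}, North-Holland, Amsterdam, 1990.

\bibitem{Mi} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem{St} J.~Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{Ta} J.~L.~Taylor, \emph{A counterexample in shape theory}, Bull. Amer. Math. Soc. \textbf{81} (1975), 629--632.

\end{thebibliography}
\end{document}
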